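\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Av}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\fmin}{f_{\min}}
\newcommand{\fmax}{f_{\max}}
\newcommand{\nn}[1]{\|#1\|_{-1,p}}

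\begin{document}
\title{Sharp minimax rates for measure estimation on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We observe $n$ independent points near an unknown $d$-dimensional $\CC^k$ submanifold, and estimate the underlying law in the Wasserstein distance $W_p$. Its density has Besov regularity $s$ and is bounded above and below. We determine the minimax risk up to constants for all $d\ge1$, $0\le s<k$, $1\le p\le\infty$ and all noise levels $\gamma\le1$. This removes the restrictions $s\le k-1$, $p<\infty$ and $\gamma\lesssim(\log n/n)^{2/d}$ from a theorem of Divol. If $d>2k^2$ and $s$ is close to $k$, the cost of locating the manifold becomes the dominant term. For $W_\infty$ in dimension two, no estimator improves on the Leighton--Shor rate $(\log n)^{3/4}n^{-1/2}$. We also find the exact rate for the volume measure. The estimators need no knowledge of the noise and adapt to $s>0$ without logarithmic loss.
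\end{abstract}
\maketitle

\section{Introduction}

High-dimensional data are often modelled as lying close to a submanifold $M\subset\R^D$ of small dimension $d$, in the hope that rates of estimation depend on $d$ rather than on $D$. When $M$ is unknown, an estimate of the sampling law $\mu$ is typically singular with respect to $\mu$. The error must then be measured in a metric that tolerates small displacements, and the Wasserstein distances $W_p$ are the usual choice.

For densities on a cube that are bounded below and have regularity $s$, Niles-Weed and Berthet \cite{NWB} found the minimax rate for $p<\infty$, up to a logarithm when $d=2$. Divol \cite{Div} treated densities on an unknown $\CC^k$ manifold, observed with normal noise of size $\gamma$. His estimator has risk at most of order
\begin{equation}\label{eq:divol}
\gamma+\begin{cases}n^{-\frac{s+1}{2s+d}}&\text{if }d\ge3,\\ n^{-1/2}(\log n)^{1/2}&\text{if }d=2,\\ n^{-1/2}&\text{if }d=1,\end{cases}
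\end{equation}
provided that $p<\infty$, $0<s\le k-1$ and $\gamma\lesssim(\log n/n)^{2/d}$ \cite[Theorem 3.8]{Div}. He also places the noiseless rate for the normalized volume measure between $n^{-k/d}$ and $(\log n/n)^{k/d}$, and asks whether the logarithm in \eqref{eq:divol} is needed. Park, Moon and Kim \cite{PMK} recently proved that it is needed on the square. Tang and Yang \cite{TY} obtain rates on unknown manifolds for a family of losses containing $W_1$, up to logarithms and again for $s\le k-1$. For $W_\infty$ the behaviour of the empirical measure is understood \cite{LS,GGHS}, but we know of no minimax result for smooth densities.

We determine the minimax risk in Divol's model over the whole range of its parameters, and for $p=\infty$ as well. Let $\ell_n=1$ if $p<\infty$ and $\ell_n=\log n$ if $p=\infty$, and set
\begin{equation}\label{eq:rates}
a_n=\begin{cases}(\ell_n/n)^{\frac{s+1}{2s+d}}&\text{if }d\ge3,\\ n^{-1/2}(\log n)^{1/2}&\text{if }d=2,\ p<\infty,\\ n^{-1/2}(\log n)^{3/4}&\text{if }d=2,\ p=\infty,\\ n^{-1/2}&\text{if }d=1,\end{cases}
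\qquad\qquad b_n=(\ell_n/n)^{k/d}.
\end{equation}
Our main result (Theorem \ref{thm:main}) is that, for all $0\le s<k$, $1\le p\le\infty$ and $0\le\gamma\le1$, the minimax risk is of order
\[
\gamma+a_n+b_n .
\]
The rate is $a_n$ when the manifold is known and there is no noise (Theorem \ref{thm:known}). It is $\gamma+b_n$ for the volume measure (Theorem \ref{thm:volume}). In particular, \eqref{eq:divol} extends to all $s<k$ exactly when $d\le2k^2$. The upper bounds do not use the structure of the noise: they hold whenever the law of the data is within $W_p$-distance $\gamma$ of $\mu$. Contamination of this kind is studied for other problems in \cite{CD}.

The proof has three main ingredients. First, we fit a manifold from the model to the data, in the spirit of \cite{FMN}, instead of gluing local polynomial patches as in \cite{AL,Div}. The nearest-point projection between two such manifolds distorts volume only as much as it moves points, which is what allows large noise. Second, we smooth the density itself rather than its product with the Jacobian of a chart, which gains one derivative. Third, a version of Assouad's lemma for arbitrary norms reduces the lower bounds to the discrepancy of random signs on a grid. There the methods of the classical matching theorems \cite{AKT,LS,Shor} apply. This also reproves the lower bounds for $p<\infty$ of \cite{NWB,Div,PMK}, which we do not claim as new.

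Section \ref{sec:prelim} introduces the model. Section \ref{sec:results} defines the estimators and states the theorems. The upper bounds are proved in Section \ref{sec:proofs}. The transport inequalities and the lower bounds are proved in the appendices.

\section{Preliminaries}\label{sec:prelim}

Fix integers $1\le d<D$ and $k\ge2$, reals $\tau,L,L_s>0$, $0<\fmin<\fmax$ and $0\le s<k$, and exponents $1\le p,q\le\infty$. The conjugate exponent of $p$ is $p^*$. The constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, may depend on these parameters \emph{except $D$}. They never depend on $n$, $\gamma$ or the manifold. We assume throughout that $n$ is large enough.

\subsection{Regularity of manifolds}
For a submanifold $M$ and $x\in M$, let $\pi_x$ and $\pi_x^\perp$ be the orthogonal projections on $T_xM$ and on its complement, and let $\tilde\pi_x(y)=\pi_x(y-x)$. We write $B_M(x,r)=M\cap B(x,r)$, $|M|$ for the volume, $U_M=\vol_M/|M|$, and $J\Phi$ for the Jacobian of a map $\Phi$.

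\begin{definition}
The class $\MM$ consists of the smooth, compact, connected $d$-dimensional submanifolds $M\subset\R^D$ without boundary that satisfy the following conditions. The reach of $M$ is at least $\tau$, and $\fmax^{-1}\le|M|\le\fmin^{-1}$. For each $x\in M$, the local inverse $\Psi_x$ of $\tilde\pi_x|_M$ is defined on the ball of radius $r_0=(\tau\wedge L)/4$ of $T_xM$, and its differentials of orders $0,\dots,k$ have norm at most $L$ there.
\end{definition}

This is the class of \cite[Definition 2.1]{Div}, together with the volume bounds that the assumptions on the density will force. Its members lie in the closed ball of radius $L$. We use the following standard facts, for $M\in\MM$ and $x,y\in M$. See \cite[Lemma A.1]{Div} for (G1) and (G2), and \cite{Fed,LSt} for (G3).
\begin{enumerate}[label=(G\arabic*)]
\item $|\pi_x^\perp(y-x)|\le|y-x|^2/(2\tau)$ and $\|\pi_x-\pi_y\|\lesssim|x-y|$.
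\item $B_M(x,r)\subset\Psi_x(B(0,r))\subset B_M(x,2r)$ for $r\le r_0$. The chart $\Psi_x$ is bi-Lipschitz, $\Psi_x(u)=x+u+O(|u|^2)$, and $J\Psi_x$ is Lipschitz with $1\le J\Psi_x\lesssim1$. Hence, for $r\lesssim1$, $\vol_M(B_M(x,r))\asymp r^d$ and $M$ is covered by $O(r^{-d})$ such balls.
\item The nearest-point projection $\pi_M$ is smooth and $2$-Lipschitz on $\{d(\cdot,M)\le\tau/2\}$. If $\pi_M(z)=x$, then $z-x\perp T_xM$ and $d\pi_M(z)=(I-\Sigma)^{-1}\pi_x$, where $\Sigma$ is an endomorphism of $T_xM$ of norm at most $|z-x|/\tau$.
\item $\|\phi-\int\phi\dd U_M\|_r\lesssim\|\nabla\phi\|_r$ for $1\le r\le\infty$. This follows by chaining the Euclidean Poincar\'e inequality along boundedly many overlapping charts.
\end{enumerate}

\subsection{Besov spaces on manifolds}
As in \cite{Div}, the norm of $f$ in $H^k_p(M)$ is the largest of the $L_p(M)$ norms of $x\mapsto\|d^i(f\circ\Psi_x)(0)\|$ for $0\le i\le k$. For $p=\infty$ the underlying space is $\CC^k(M)$. By the chain rule, this norm controls the $W^{k,p}$ norm of $f\circ\Psi_x$ on $B(0,r_0)$. For $0<s<k$, the Besov space $B^s_{p,q}(M)$ is the real interpolation space $(L_p(M),H^k_p(M))_{s/k,q}$. Consequently, if $\|f\|_{B^s_{p,q}}\le L_s$, then for every $0<h\le1$ we can write
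\begin{equation}\label{eq:split}
f=f_0+f_1,\qquad\|f_0\|_p\lesssim h^s,\qquad\|f_1\|_{H^k_p}\lesssim h^{s-k}.
\end{equation}

\subsection{Wasserstein distances and negative Sobolev norms}
The distance $W_p(\mu,\nu)$ is the infimum of $\|X-Y\|_{L_p}$ over $X\sim\mu$ and $Y\sim\nu$. For a function $u$ on $M$, let
\[
\nn u=\sup\Big\{\int u\phi\dd\vol_M:\ \phi\text{ Lipschitz},\ \|\phi\|_{p^*}+\|\nabla\phi\|_{p^*}\le1\Big\}.
\]
Put $\Av_rg(x)=r^{-d}\int_{B_M(x,r)}g\dd\vol_M$ for $r>0$, and $\Av_0g=g$. A probability measure $\rho$ on $M$ is \emph{$h$-regular} if $\rho(B_M(x,r))\le C_*r^d$ for all $x\in M$ and $r>h$.

We set $h_0=(\log n/n)^{1/d}$ and fix $C_*$ so large that the following holds. Every law with density at most $2\fmax$ is $0$-regular, and the empirical measure of an $n$-sample from it is $h_0$-regular with probability at least $1-C/n$. For the second assertion, apply Chernoff's inequality to the balls of radii $2^ih_0$ centred on an $h_0$-net.

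\begin{proposition}\label{prop:transport}
Let $M\in\MM$.
\begin{enumerate}[label=(\roman*)]
\item Let $f,g$ be probability densities on $M$ with $f\gtrsim1$. If $p=\infty$, assume also $g\gtrsim1$. Then $W_p(f\vol_M,g\vol_M)\lesssim\nn{f-g}$.
\item Let $h\ge0$, let $\rho,\rho'$ be $h$-regular, and let $\varphi$ be Lipschitz with $|\nabla\varphi|\le\Av_hg$ for some $g\ge0$. Then $\int\varphi\dd(\rho-\rho')\lesssim\|g\|_{p^*}W_p(\rho,\rho')$.
\end{enumerate}
\end{proposition}

Part (i) and the case $h=0$ of part (ii) are variants of known inequalities \cite{Pey,Loe,NWB,Div}. A proof is given in Appendix \ref{app:transport}.

\subsection{Statistical models}
Let $\QQ^s(M)$ be the set of probability measures $f\vol_M$ with $\fmin\le f\le\fmax$ and, if $s>0$, $\|f\|_{B^s_{p,q}}\le L_s$. In the \emph{tubular noise model} we observe $n$ independent copies of $Y+Z$. Here $Y\sim\mu\in\QQ^s(M)$ for some $M\in\MM$, and $Z\in T_YM^\perp$ with $|Z|\le\gamma$. For a target $\vartheta\in\{\mu,U_M\}$, the minimax risk is
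\[
\RR_n(\vartheta,\gamma)=\inf_{\hat\vartheta}\sup\E W_p(\hat\vartheta,\vartheta),
\]
where the supremum is over all such pairs $(Y,Z)$. The law $\nu$ of $Y+Z$ satisfies $W_p(\nu,\mu)\le\gamma$.

Lower bounds require a model that is not too small. We call the parameters \emph{nondegenerate} if, the others being given, $\fmin$ is small enough and $\fmax,L,L_s$ are large enough. The lower bounds of \cite{Div} carry the same proviso.

\section{Minimum distance estimation on an unknown manifold}\label{sec:results}

Let $X_1,\dots,X_n$ be independent with an arbitrary law $\nu$ on $\R^D$. For $z=(z_1,\dots,z_n)$, write $|z|_p=(n^{-1}\sum_i|z_i|^p)^{1/p}$, with the maximum when $p=\infty$. All minimizers below are understood up to an error $n^{-k}$. The criteria are Lipschitz functions on separable metric spaces, so minimizers can be chosen measurably from countable dense sets.

We start with a known manifold $M\in\MM$. Fix a small constant $r_1\le(r_0\wedge1)/20$ and a maximal $r_1$-separated family $(x_j)$ in $M$. It has $O(1)$ elements. Write $\Psi_j=\Psi_{x_j}$ and identify $T_{x_j}M$ with $\R^d$. Normalizing radial bumps gives a partition of unity $(\chi_j)$ on $M$ with bounded $\CC^k$ norms and with $\chi_j$ supported in $B_M(x_j,2r_1)$. If $v$ is supported in $B(0,3r_1)\subset\R^d$, let $[v]_j$ be the function $v\circ\Psi_j^{-1}$, extended by zero to $M$.

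Let $K$ be a smooth even function supported in the unit ball of $\R^d$, with integral $1$ and with vanishing moments of orders $1,\dots,k$. Put $K_h=h^{-d}K(\cdot/h)$. For $h\le r_1$ and a measure $\rho$ on $M$, define the function
\begin{equation}\label{eq:Ph}
P_h\rho=\sum_j\big[K_h*(\Psi_j^{-1})_\#(w_j\rho)\big]_j,\qquad w_j=\frac{\chi_j}{(J\Psi_j)\circ\Psi_j^{-1}}.
\end{equation}
We write $P_hg$ when $\rho=g\vol_M$. Let $\HH=\{2^ih_0:i\ge0\}\cap(0,r_1]$ and $\sigma(h)=h^{1-d/2}(\ell_n/n)^{1/2}$. Let $\FF(M)$ be the set of probability densities on $M$ with values in $[\fmin/2,2\fmax]$.

For $d\ge3$ and $s>0$, the estimator $\hat\mu_M$ is built in two steps.
\begin{enumerate}
\item Among the $y\in M^n$ whose empirical measure is $h_0$-regular, let $\hat y$ minimize $|X-y|_p$. Let $\hat\rho$ be its empirical measure.
\item Let $\hat f$ minimize over $g\in\FF(M)$ the criterion
\[
\Lambda(g)=\min_{h\in\HH}\Big\{\kappa\sigma(h)+\max_{h'\in\HH,\ h'\le h}\big(\nn{g-P_{h'}\hat\rho}-\kappa\sigma(h')\big)_+\Big\},
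\]
and set $\hat\mu_M=\hat f\vol_M$.
\end{enumerate}
The constant $\kappa$ is fixed in Section \ref{sec:fluct}. The second step is a form of the Goldenshluger--Lepski method \cite{GL}. If $d\le2$ or $s=0$, we let $\hat\mu_M$ be the empirical measure of the sample.

\begin{theorem}[Known manifold]\label{thm:known}
For all $M\in\MM$, $\mu\in\QQ^s(M)$ and $\nu$,
\[
\E W_p(\hat\mu_M,\mu)\lesssim W_p(\nu,\mu)+a_n.
\]
If the parameters are nondegenerate and $\Sp$ is a $d$-sphere of radius $2\tau$ centred at $0$, then every estimator based on an $n$-sample from $\mu$ satisfies $\sup_{\mu\in\QQ^s(\Sp)}\E W_p(\hat\vartheta,\mu)\gtrsim a_n$.
\end{theorem}

When the manifold is unknown, we let $\hat M$ minimize
\begin{equation}\label{eq:Mhat}
M'\in\MM\ \longmapsto\ \big|\big(d(X_i,M')\big)_{i\le n}\big|_p .
\end{equation}

\begin{theorem}[Volume measure]\label{thm:volume}
For all $M\in\MM$, $\mu\in\QQ^0(M)$ and $\nu$,
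\[
\E W_p(U_{\hat M},U_M)\lesssim W_p(\nu,\mu)+b_n.
\]
If the parameters are nondegenerate and $0\le\gamma\le1$, then $\RR_n(U_M,\gamma)\asymp\gamma+b_n$.
\end{theorem}

Finally we define $\hat\mu$. If $d\le2$ or $s=0$, it is the empirical measure. Otherwise we compute $\hat M$ from the first half of the sample, and let $\hat\mu$ be the estimator $\hat\mu_{\hat M}$ computed from the second half.

\begin{theorem}[Unknown manifold]\label{thm:main}
Let $d\ge1$, $k\ge2$, $0\le s<k$ and $1\le p\le\infty$.
\begin{enumerate}[label=(\roman*)]
\item For all $M\in\MM$, all $\mu\in\QQ^s(M)$ and every law $\nu$ on $\R^D$,
\[
\E W_p(\hat\mu,\mu)\lesssim W_p(\nu,\mu)+a_n+b_n .
\]
The same estimator serves for all $s\in(0,k)$, $q$, $L_s$ and $\nu$.
\item If the parameters are nondegenerate and $0\le\gamma\le1$, then
\[
\RR_n(\mu,\gamma)\asymp\gamma+a_n+b_n .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
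The term $b_n$ dominates $a_n$ exactly when $s(d-2k)>d(k-1)$. This never happens for $s\le k-1$, and it happens for some $s<k$ if and only if $d>2k^2$. For example, take $k=2$, $d=12$, $p<\infty$ and $\gamma=0$. The rate is $n^{-(s+1)/(2s+12)}$ for $s\le3/2$, and it stays at $n^{-1/6}$ for $3/2\le s<2$.
\end{remark}

\begin{remark}
These results are statistical. Unlike \cite{Div}, we give no algorithm for our minimization problems. The estimators use $d,k,p,\tau,L,\fmin$ and $\fmax$. The assumption $\fmin>0$ is not only technical: already on the cube, vanishing densities lead to slower rates when $p\ge2$ and $s>0$ \cite{NWB}.
\end{remark}

\section{Proofs of the main theorems}\label{sec:proofs}

This section proves the upper bounds. We first compare $\hat M$ with $M$. We then bound the bias and the fluctuations of $P_h$ on the estimated manifold.

\subsection{Estimation of the support}

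\begin{lemma}\label{lem:compare}
There is a constant $0<\eta\le r_0/20$ with the following property. Let $M,M'\in\MM$, let $\delta=d(\cdot,M')$, and assume $\sup_M\delta\le\eta$. Then $\Pi=\pi_{M'}|_M$ is a diffeomorphism from $M$ onto $M'$, with $1/2\le J\Pi\le2$ and
\[
\|J\Pi-1\|_{L_p(M)}\lesssim\|\delta\|_{L_p(M)}.
\]
Moreover, the angle $\alpha(x)=\|\pi_x-\pi'_{\Pi(x)}\|$ is $O(\sqrt\eta)$, where primes refer to $M'$.
\end{lemma}

\begin{proof}
Let $x'=\Pi(x)$ and $N=\pi'^{\perp}_{x'}$, so that $\alpha(x)=\|N\pi_x\|$. For $y=\Psi_x(u)$, write
\[
y-x=(y-\Pi y)+(\Pi y-x')+(x'-x).
\]
By (G1) and (G3), $|N(\Pi y-x')|\lesssim|u|^2$. Since $y-x=u+O(|u|^2)$, we get $|Nu-(x'-x)|\le\delta(y)+C|u|^2$. Applying this to $u$ and $-u$ gives
\[
2|Nu|\le\delta(\Psi_x(u))+\delta(\Psi_x(-u))+C|u|^2 .
\]
Averaging over $|u|<t$ yields
\begin{equation}\label{eq:angle}
\alpha(x)\lesssim t^{-1}\Av_{2t}\delta(x)+t,\qquad0<t\le r_0.
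\end{equation}
The choice $t=\sqrt\eta$ shows that $\alpha\lesssim\sqrt\eta$.

The Jacobian of $\pi'_{x'}|_{T_xM}$ lies between $(1-\alpha(x)^2)^{d/2}$ and $1$. Hence (G3) gives
\begin{equation}\label{eq:jac}
|J\Pi-1|\lesssim\delta+\alpha^2.
\end{equation}
For small $\eta$, the map $\Pi$ is therefore a local diffeomorphism with $1/2\le J\Pi\le2$. Its image is open and closed, so it is onto. If $\Pi y=\Pi x$, then $|y-x|\le2\eta$ and
\[
|y-x|=|N(y-x)|\le\alpha(x)|y-x|+|y-x|^2/(2\tau),
\]
which forces $y=x$.

By \eqref{eq:jac}, it remains to show that $\|\alpha^2\|_p\lesssim\|\delta\|_p$. Where $\alpha(x)>0$, take $t=c\alpha(x)$ in \eqref{eq:angle} with $c$ small. This gives
\[
\alpha(x)^2\lesssim\int_M\alpha(x)^{-d}\mathbf 1\{|x-y|<2c\alpha(x)\}\,\delta(y)\dd\vol_M(y).
\]
The function $\alpha$ is Lipschitz by (G1) and (G3). For small $c$ we thus have $\alpha(x)\asymp\alpha(y)$ wherever the kernel is nonzero. Its integrals in $x$ and in $y$ are then both bounded, and Schur's test concludes the proof for every $1\le p\le\infty$.
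\end{proof}

The next proof avoids a logarithm for $p<\infty$ by working at a scale that varies from place to place. Random points are exploited in a similar way for the recovery of Sobolev functions in \cite{KS}.

\begin{proposition}\label{prop:support}
Let $\mu\in\QQ^0(M)$, $\delta=d(\cdot,\hat M)$ and $\EE=\{\sup_M\delta\le\eta\}$. Then
\[
\P(\EE^c)+\E\big[\|\delta\|_{L_p(M)}\mathbf 1_\EE\big]\lesssim W_p(\nu,\mu)+b_n .
\]
\end{proposition}

\begin{proof}
Let the pairs $(X_i,Y_i)$ be independent, with law an optimal coupling of $\nu$ and $\mu$. Put $D_n=|(\delta(Y_i))_{i\le n}|_p$. Since $M$ competes in \eqref{eq:Mhat}, we have $D_n\le2|X-Y|_p+n^{-k}$. By Jensen's inequality,
\begin{equation}\label{eq:Dn}
\E D_n\le2W_p(\nu,\mu)+n^{-k}.
\end{equation}

\emph{Step 1: a polynomial inequality.} Let $Q\subset\R^d$ be a half-open cube of side $t$. Cut it into $m^d$ equal subcubes, which we call its cells. If $m=m(d,k)\ge2$ is large enough, every polynomial $P$ of degree less than $k$ with values in $\R^D$ satisfies $\sup_Q|P|\le2\inf_R|P|$ for some cell $R$. Indeed, take a point where $|P|$ is maximal on $\bar Q$, and let $e$ be the direction of $P$ there. Markov's inequality bounds the gradient of $\langle P,e\rangle$ by $C_{d,k}t^{-1}\sup_Q|P|$, so a cell adjacent to that point works. By Taylor's formula, if $\|d^kG\|\lesssim1$ on $Q$, there is a cell $R$ with
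\begin{equation}\label{eq:norming}
\sup_Q|G|\le2\inf_R|G|+Ct^k.
\end{equation}

\emph{Step 2: a random partition.} Cover $M$ by $O(1)$ sets $\Psi_x(Q_0)\subset B_M(x,r_0/4)$, where $Q_0$ is a cube of constant side centred at $0$. In each chart, call a cube $Q\subset Q_0$ \emph{good} if, for each of its cells $R$, the set $\Psi_x(R)$ contains at least $\frac12n\fmin|R|$ of the points $Y_i$. By Chernoff's inequality, a cube of side $t$ fails to be good with probability at most $Ce^{-cnt^d}$.

Let $\Omega$ be the event that all the initial cubes are good and that every ball $B_M(x,\eta/2)$ contains at least $cn$ of the $Y_i$. Using a net, we see that $\P(\Omega^c)\lesssim e^{-cn}$ for small $c$. On $\Omega$, start from $Q_0$ and split a cube into its $2^d$ dyadic children whenever they are all good. The process stops, because a good cube contains two distinct sample points. The final cubes partition $Q_0$. Each of them is good and has a child that is not.

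Let $t_Q$ denote the side of $Q$. On $\Omega$, set $T=(\sum_Qt_Q^{d+kp})^{1/p}$ if $p<\infty$ and $T=\max_Qt_Q^k$ if $p=\infty$, where $Q$ ranges over the final cubes of all charts. Set $T=0$ off $\Omega$. Summing over the dyadic sides $t$, we obtain for $p<\infty$
\[
\E T^p\lesssim\sum_tt^{-d}\,t^{d+kp}e^{-cnt^d}\lesssim n^{-kp/d}.
\]
For $p=\infty$, a union bound shows that all final cubes have side at most $Ch_0$, except with probability $O(n^{-k})$. In both cases $\E T\lesssim b_n$.

\emph{Step 3: conclusion.} On $\Omega\cap\EE^c$, the function $\delta$ exceeds $\eta/2$ on some ball $B_M(x,\eta/2)$, so $D_n\gtrsim1$. Together with \eqref{eq:Dn}, this bounds $\P(\EE^c)$.

On $\Omega\cap\EE$, fix a chart $\Psi_x$. Let $x'=\pi_{\hat M}(x)$, and let $\Psi'_{x'}$ be the chart of $\hat M$ at $x'$. The map $\Xi(z)=z-\Psi'_{x'}(\tilde\pi'_{x'}z)$ is Lipschitz on $B(x',r_0)$ and vanishes on $B_{\hat M}(x',r_0)$. Also $|\Xi|\ge\delta$. Hence $G=\Xi\circ\Psi_x$ satisfies $|G|\asymp\delta\circ\Psi_x$ on $Q_0$, and $\|d^kG\|\lesssim1$. For a final cube $Q$ and $p<\infty$, inequality \eqref{eq:norming} and the goodness of $Q$ give
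\[
\int_{\Psi_x(Q)}\delta^p\dd\vol_M\lesssim\frac1n\sum_{i:\,Y_i\in\Psi_x(Q)}\delta(Y_i)^p+t_Q^{d+kp}.
\]
Summing, we get $\|\delta\|_{L_p(M)}\lesssim D_n+T$. For $p=\infty$ the same bound follows directly from \eqref{eq:norming}. Take expectations, using $\delta\le\eta$ on $\Omega^c\cap\EE$.
\end{proof}

\subsection{Bias of the smoothing operator}
Let $\zeta$ be a cutoff equal to $1$ on $B(0,3r_1)$ and supported in $B(0,4r_1)$. For a Lipschitz function $\phi$ on $M$, put $\phi_j=\zeta\,J\Psi_j\,(\phi\circ\Psi_j)$. Then $\int[v]_j\phi\dd\vol_M=\int_{\R^d}v\phi_j$. Since $J\Psi_j$ is Lipschitz, $\|\phi_j\|_{W^{1,p^*}}\lesssim\|\phi\|_{p^*}+\|\nabla\phi\|_{p^*}$. Therefore
\begin{equation}\label{eq:chart}
\nn{[v]_j}\lesssim\|V_0\|_p+\|V_1\|_p\qquad\text{whenever }v=V_0+\nabla\cdot V_1\text{ on }\R^d .
\end{equation}
Let $H(u)=uK(u)$ and $H_t=t^{-d}H(\cdot/t)$. A direct computation gives
\begin{equation}\label{eq:dt}
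\partial_tK_t=-\nabla\cdot H_t .
\end{equation}

The image of a smooth density on a nearby manifold need not have regularity $s$. The next proposition shows that this costs no more than the distance between the two manifolds.

\begin{proposition}\label{prop:bias}
Let $M,M',\delta,\Pi$ be as in Lemma \ref{lem:compare}, and let $\mu=f\vol_M\in\QQ^s(M)$ with $s>0$. Then $\Pi_\#\mu$ has a density $f^*\in\FF(M')$, and the operator $P_h$ of $M'$ satisfies
\[
\nn{f^*-P_hf^*}\lesssim h^{s+1}+\|\delta\|_{L_p(M)},\qquad0<h\le r_1.
\]
\end{proposition}

\begin{proof}
We have $f^*\circ\Pi=f/J\Pi$, so $f^*\in\FF(M')$. Let $x_j,\Psi_j,\chi_j$ refer to $M'$, and put $v_j=(\chi_jf^*)\circ\Psi_j$. By the choice of $w_j$ in \eqref{eq:Ph}, and by \eqref{eq:dt},
\[
f^*-P_hf^*=\sum_j[v_j-K_h*v_j]_j,\qquad v_j-K_h*v_j=\nabla\cdot\int_0^hH_t*v_j\dd t .
\]
The moments of $H$ of orders $0,\dots,k-1$ vanish. Hence, for any $v$ and $t\le h$,
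\[
\|H_t*v_j\|_p\lesssim\|v_j-v\|_p+h^k\|v\|_{W^{k,p}}.
\]
By \eqref{eq:chart}, it suffices to find for each $j$ a function $v$ with
\begin{equation}\label{eq:goal}
\|v_j-v\|_p\lesssim h^s+h^{-1}\|\delta\|_{L_p(M)},\qquad\|v\|_{W^{k,p}}\lesssim h^{s-k}.
\end{equation}

Let $x=\Pi^{-1}(x_j)$, let $F=f\circ\Psi_x$, and let $F_h=K_h*F$ on $B(0,r_0/2)$. By \eqref{eq:split} and the bound $f\le\fmax$, we have on this ball
\[
\|F-F_h\|_p\lesssim h^s,\qquad\|F_h\|_{W^{k,p}}\lesssim h^{s-k},\qquad\|\nabla F_h\|_\infty\lesssim h^{-1}.
\]
Set $\Theta=\tilde\pi_x\circ\Psi_j$ and $v=(\chi_j\circ\Psi_j)\,(F_h\circ\Theta)$. On $B(0,3r_1)$, the map $\Theta$ has bounded $\CC^k$ norm. Its differential is within $O(\sqrt\eta+r_1)$ of a fixed isometry, so $\Theta$ is bi-Lipschitz there if $\eta$ and $r_1$ are small. This gives the second bound in \eqref{eq:goal}.

For the first bound, let $z=\Pi(y)$ lie in the support of $\chi_j$. Both $y$ and $z$ belong to $B(x,r_0/2)$, and $f(y)=F(\tilde\pi_xy)$. Thus
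\[
|f^*(z)-F_h(\tilde\pi_xz)|\lesssim|J\Pi(y)-1|+|F-F_h|(\tilde\pi_xy)+h^{-1}\delta(y).
\]
Take $L_p$ norms, change variables through $\Pi$, and apply Lemma \ref{lem:compare}.
\end{proof}

\subsection{Fluctuations of the smoothing operator}\label{sec:fluct}
By \eqref{eq:dt}, $K_h=K+\nabla\cdot\int_h^1H_t\dd t$. The vector-valued kernel $\Gamma_h=(K,\int_h^1H_t\dd t)$ satisfies
\begin{equation}\label{eq:Gamma}
|\Gamma_h(u)|\lesssim(h\vee|u|)^{1-d}\,\mathbf 1\{|u|\le1\}.
\end{equation}
Let $\mu_n$ be the empirical measure of an $n$-sample $(Y_i)$ from a law $\mu$ on $M$ with density at most $2\fmax$. Let $w$ be a bounded function supported in $B_M(x_j,2r_1)$, and let $\xi=(\Psi_j^{-1})_\#(w(\mu_n-\mu))$. The function $\Gamma_h*\xi$ is supported in $B(0,2)$. By \eqref{eq:chart},
\begin{equation}\label{eq:toGamma}
\nn{[K_h*\xi]_j}\lesssim\|\Gamma_h*\xi\|_p .
\end{equation}

\begin{lemma}\label{lem:fluct}
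Let $d\ge2$ and $h\le r_1$. Put $V(h)=h^{2-d}$ if $d\ge3$, and $V(h)=\log(1/h)$ if $d=2$.
\begin{enumerate}[label=(\roman*)]
\item If $p<\infty$ and $nh^d\ge1$, then $\E\|\Gamma_h*\xi\|_p\lesssim(V(h)/n)^{1/2}$. No moment condition on $K$ is needed here.
\item If $d\ge3$ and $h\ge h_0$, then $\E(\|\Gamma_h*\xi\|_p-C\sigma(h))_+\lesssim hn^{-1/2}$ for a large enough constant $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
At each point, $\Gamma_h*\xi$ is an average of $n$ independent centred variables. By \eqref{eq:Gamma}, their variance is $O(V(h))$ and they are bounded by $O(h^{1-d})$.

For (i) we may assume $p\ge2$. Rosenthal's inequality bounds the $p$th moment at each point by a constant times
\[
(V(h)/n)^{p/2}+(V(h)/n)\,(h^{1-d}/n)^{p-2}.
\]
Since $nh^d\ge1$, we have $h^{1-d}/n\lesssim(V(h)/n)^{1/2}$. Integration over $B(0,2)$ gives (i).

For (ii) with $p=\infty$, note that $\Gamma_h$ is bounded and Lipschitz with constants $O(n)$. Apply Bernstein's inequality on a grid of mesh $n^{-2}$. As $nh^d\ge\log n$, we get $\|\Gamma_h*\xi\|_\infty\le C\sigma(h)$ except with probability $n^{-3}$. This suffices.

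For (ii) with $p<\infty$, we may replace the norm by $Z=\|\Gamma_h*\xi\|_r$, where $r=p\vee4d$. By duality, $Z$ is the supremum of $\int g\dd(\mu_n-\mu)$ over the functions $g=w\cdot(\Gamma_h(-\,\cdot)*\phi)\circ\Psi_j^{-1}$ with $\|\phi\|_{r^*}\le1$. Define $t$ by $1/t=1/2+1/r$. Then $(d-1)t>d$, and Young's inequality and \eqref{eq:Gamma} give
\[
\|g\|_\infty\lesssim\|\Gamma_h\|_r\lesssim h^{1-d+d/r},\qquad\|g\|_{L_2(\mu)}\lesssim\|\Gamma_h\|_t\lesssim h^{1-d/2+d/r}.
\]
We use Talagrand's inequality in the form of \cite{Bou}. For functions bounded by $b$ and with variance at most $v$, it gives $Z\le2\E Z+C\sqrt{vx/n}+Cbx/n$ with probability at least $1-e^{-x}$. By (i) and $nh^d\ge1$, this bound is at most $C\sigma(h)(1+h^{d/r}x)$. Integrating the tail,
\[
\E(Z-2C\sigma(h))_+\lesssim\sigma(h)\exp(-h^{-d/r})\lesssim hn^{-1/2}.\qedhere
\]
\end{proof}

We now sum over the charts and over $h\in\HH$. By \eqref{eq:toGamma}, we can fix $\kappa$, independently of $s$, $q$ and $L_s$, so that for $d\ge3$
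\begin{equation}\label{eq:kappa}
\E\sum_{h\in\HH}\big(\nn{P_h(\mu_n-\mu)}-\kappa\sigma(h)\big)_+\lesssim n^{-1/2}.
\end{equation}

\subsection{Proof of the upper bound in Theorem \ref{thm:known}}
The main step is an oracle inequality.

\begin{proposition}\label{prop:oracle}
Let $d\ge3$, $M\in\MM$, $g\in\FF(M)$ and $\mu=g\vol_M$. For every $h\in\HH$ and every $\nu$, the two-step estimator satisfies
\[
\E W_p(\hat\mu_M,\mu)\lesssim W_p(\nu,\mu)+\sigma(h)+\max_{h'\in\HH,\ h'\le h}\nn{g-P_{h'}g}.
\]
\end{proposition}

\begin{proof}
Couple the $X_i$ optimally with independent $Y_i\sim\mu$, and let $\mu_n$ be the empirical measure of the $Y_i$. The loss is at most $2L$, and $\sigma(h)\ge n^{-1/2}$. We may therefore discard the event, of probability $O(1/n)$, that $\mu_n$ is not $h_0$-regular. Outside this event $Y$ competes with $\hat y$, so $W_p(\hat\rho,\mu_n)\le2|X-Y|_p+n^{-k}$.

For $h'\in\HH$ and a test function $\phi$, we have $\int\phi\,P_{h'}\rho\dd\vol_M=\int\varphi\dd\rho$, where
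\[
\varphi=\sum_jw_j\,(K_{h'}*\phi_j)\circ\Psi_j^{-1},\qquad|\nabla\varphi|\lesssim\Av_{Lh'}(|\phi|+|\nabla\phi|).
\]
Note that $L\ge1$, so $h_0$-regular measures are $Lh'$-regular. Proposition \ref{prop:transport}(ii) then gives
\[
\nn{P_{h'}(\hat\rho-\mu_n)}\lesssim|X-Y|_p+n^{-k}.
\]
Now write $g-P_{h'}\hat\rho=(g-P_{h'}g)+P_{h'}(\mu-\mu_n)+P_{h'}(\mu_n-\hat\rho)$ and use \eqref{eq:kappa}. This bounds the expectation of $\Lambda(g)$, on the retained event, by the right-hand side of the proposition.

Finally, let $g_1,g_2$ be two densities whose criteria are attained at $h_1\le h_2$. Then
\[
\nn{g_1-P_{h_1}\hat\rho}\le\Lambda(g_1),\qquad\nn{g_2-P_{h_1}\hat\rho}\le\kappa\sigma(h_1)+\Lambda(g_2)\le\Lambda(g_1)+\Lambda(g_2).
\]
Hence $\nn{g_1-g_2}\le2\Lambda(g_1)+2\Lambda(g_2)$. In particular $\nn{\hat f-g}\le4\Lambda(g)+2n^{-k}$, and Proposition \ref{prop:transport}(i) completes the proof.
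\end{proof}

If $d\ge3$ and $s>0$, the set $\HH$ contains a bandwidth $h\asymp(\ell_n/n)^{1/(2s+d)}$, for which $\sigma(h)\asymp h^{s+1}\asymp a_n$. The upper bound follows from Proposition \ref{prop:oracle} and from Proposition \ref{prop:bias} with $M'=M$.

If $d\le2$ or $s=0$, the estimator is the empirical measure $\nu_n$ of the $X_i$. An optimal coupling gives $\E W_p(\nu_n,\mu_n)\le W_p(\nu,\mu)$. It remains to check the essentially known bound $\E W_p(\mu_n,\mu)\lesssim a_n$; compare \cite[Remark 3.3]{Div}.

\emph{Case $d=1$.} Parametrize $M$ by arclength. The quantile coupling bounds $W_\infty(\mu_n,\mu)$ by $\fmin^{-1}$ times the uniform distance between the distribution functions. The latter has expectation $O(n^{-1/2})$.

\emph{Case $d\ge2$, $p<\infty$.} Take a nonnegative kernel $K$ and $h=n^{-1/d}$, and let
\[
S_h\rho=\sum_j(\Psi_j)_\#\big(K_h*(\Psi_j^{-1})_\#(\chi_j\rho)\big).
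\]
The operator $S_h$ is positive, preserves mass, and moves mass by at most $Lh$. The density of $S_h\vol_M$ is $1+O(h)$, so that of $S_h\mu$ is bounded below. Proposition \ref{prop:transport}(i) gives $W_p(\mu_n,\mu)\lesssim h+\nn{S_h(\mu_n-\mu)}$. The bound \eqref{eq:toGamma} also applies to the summands of $S_h$, upon omitting the factor $J\Psi_j$ from $\phi_j$. Lemma \ref{lem:fluct}(i) then gives $\E W_p(\mu_n,\mu)\lesssim h+(V(h)/n)^{1/2}\asymp a_n$.

\emph{Case $d\ge2$, $p=\infty$.} We use \cite[Theorem 2]{GGHS}. With probability at least $1-Cn^{-2}$, it bounds $W_\infty(\mu_n,\mu)$ by $C(\log n)^{3/4}n^{-1/2}$ if $d=2$, and by $C(\log n/n)^{1/d}$ if $d\ge3$. The constants depend only on $d$, the bounds on the density, the volume, and bounds on the sectional curvature and the injectivity radius. The last two are controlled by the reach. The standing assumption of \cite{GGHS} that the density is Lipschitz does not enter the constants. It is removed by approximation in $L_d(M)$, using Proposition \ref{prop:transport}(i) and the Sobolev inequality $\|u\|_{-1,\infty}\lesssim\|u\|_d$.\qed

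\subsection{Proofs of the upper bounds in Theorems \ref{thm:volume} and \ref{thm:main}}
Let $\delta$ and $\EE$ be as in Proposition \ref{prop:support}. Off $\EE$ we bound the loss by $2L$. On $\EE$, we apply Lemma \ref{lem:compare} with $M'=\hat M$ and write $\bar\delta=\|\delta\|_{L_p(M)}$.

For the volume measure, $W_p(U_M,\Pi_\#U_M)\lesssim\bar\delta$. Moreover $\big||\hat M|-|M|\big|\le\|J\Pi-1\|_1\lesssim\bar\delta$. The density of $\Pi_\#U_M$ is $(|M|\,J\Pi\circ\Pi^{-1})^{-1}$, so it differs from $|\hat M|^{-1}$ by $O(\bar\delta)$ in $L_p(\hat M)$. Proposition \ref{prop:transport}(i) gives $W_p(\Pi_\#U_M,U_{\hat M})\lesssim\bar\delta$. Proposition \ref{prop:support} now yields the upper bound of Theorem \ref{thm:volume}.

For Theorem \ref{thm:main}(i), only the case $d\ge3$, $s>0$ remains. Condition on the first half of the sample, and suppose that $\EE$ holds. The measure $\mu^*=\Pi_\#\mu$ satisfies $W_p(\mu^*,\mu)\lesssim\bar\delta$. The second half is still an independent sample from $\nu$. Apply Proposition \ref{prop:oracle} on $\hat M$ with $g=f^*$ and $h\asymp(\ell_n/n)^{1/(2s+d)}$, and bound the bias by Proposition \ref{prop:bias}. The conditional expectation of $W_p(\hat\mu,\mu)$ is then at most a constant times $W_p(\nu,\mu)+a_n+\bar\delta$. Proposition \ref{prop:support} concludes the proof.\qed

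\appendix

\section{Properties of negative Sobolev norms}\label{app:transport}

\begin{proof}[Proof of Proposition \ref{prop:transport}]
(i) For $p=1$, this follows from Kantorovich duality. For $p>1$, (G4) and the Hahn--Banach theorem provide a vector field $w$ with $\|w\|_p\lesssim\nn{f-g}$ and $\int(f-g)\phi=\int w\cdot\nabla\phi$ for all Lipschitz $\phi$. The densities $\rho_t=(1-t)f+tg$ solve the continuity equation with velocity $-w/\rho_t$. By \cite[Theorem 8.3.1]{AGS}, for finite $1<r\le p$,
\[
W_r(f\vol_M,g\vol_M)\le\int_0^1\Big(\int_M|w|^r\rho_t^{1-r}\dd\vol_M\Big)^{1/r}\dd t.
\]
If $p<\infty$, take $r=p$ and use $\rho_t\gtrsim1-t$. If $p=\infty$, use $\rho_t\gtrsim1$ and let $r\to\infty$.

(ii) We start from a pointwise inequality of a classical type; see \cite{Haj}. For $x,y\in M$,
\begin{equation}\label{eq:pointwise}
|\varphi(x)-\varphi(y)|\lesssim\int_0^{C|x-y|}\big(\Av_r|\nabla\varphi|(x)+\Av_r|\nabla\varphi|(y)\big)\dd r.
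\end{equation}
Indeed, on a Euclidean ball, the difference between a function at a point $u$ and its mean is at most a constant times the integral of its gradient against $|u-\cdot|^{1-d}$. If $|x-y|\le r_0/2$, apply this in the chart $\Psi_x$ on the ball of radius $2|x-y|$, and use Fubini's theorem. Otherwise, apply it on $B(0,r_0)$ in both charts $\Psi_x$ and $\Psi_y$. By (G4), the two means differ by at most $C\|\nabla\varphi\|_1\lesssim\int_{2L}^{3L}\Av_r|\nabla\varphi|(x)\dd r$. This proves \eqref{eq:pointwise}.

By Fubini's theorem and (G2), $\Av_r|\nabla\varphi|\le\Av_r\Av_hg\lesssim\Av_{r+h}g$. If $p=\infty$, integrate \eqref{eq:pointwise} against an optimal plan. Regularity gives $\int\Av_{r+h}g\dd(\rho+\rho')\lesssim\|g\|_1$, and the claim follows.

If $p<\infty$, then \eqref{eq:pointwise} gives $|\varphi(x)-\varphi(y)|\lesssim|x-y|(g^*(x)+g^*(y))$, where $g^*=\sup_{r>h}\Av_rg$. By regularity and the Vitali covering lemma, $g\mapsto g^*$ is of weak type $(1,1)$ from $\vol_M$ to $\rho+\rho'$. It is also bounded on $L_\infty$. By interpolation it maps $L_{p^*}(\vol_M)$ boundedly to $L_{p^*}(\rho+\rho')$, since $p^*>1$. Integrate against an optimal plan and apply H\"older's inequality.
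\end{proof}

\section{Lower bounds on minimax risks}\label{app:lower}

We work in $\R^{d+1}\subset\R^D$, with $\Sp$ the sphere of radius $2\tau$, and we assume that the parameters are nondegenerate. The following observation is used twice. Let $\theta$ be random, let $X$ be an $n$-sample from $\mu_\theta$, and suppose that $(\theta',X)$ has the same law as $(\theta,X)$. By the triangle inequality, every estimator satisfies
\begin{equation}\label{eq:twocopies}
\max_\theta\E_\theta W_p(\hat\vartheta,\mu_\theta)\ge\tfrac12\,\E W_p(\mu_\theta,\mu_{\theta'}).
\end{equation}

\subsection{Reduction to random signs}
Fix smooth embeddings $\Phi_+,\Phi_-$ of $[-1,2]^d$ into $\Sp$ with disjoint images. Fix also a nonzero smooth function $\psi\ge0$ with compact support in $(0,1)^d$. Let $1/h$ be an integer. For each open cube $Q$ of the grid of mesh $h$ in $[0,1]^d$, let $\psi_Q$ be the copy of $\psi$ rescaled to $Q$, with the same height. For coefficients $|\theta_Q|\le1$, set
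\[
u_\theta=\sum_Q\theta_Q\psi_Q,\qquad\mu_\theta=U_\Sp+A\big((\Phi_+)_\#(u_\theta\dd u)-(\Phi_-)_\#(u_\theta\dd u)\big),\qquad A=c_0h^s .
\]
The perturbation has mass zero. Its density is $O(A)$, and its $\CC^k$ norm is $O(Ah^{-k})$. For $s>0$, its $B^s_{p,q}$ norm is therefore $O(Ah^{-s})$ by interpolation. Thus $\mu_\theta\in\QQ^s(\Sp)$ if $c_0$ is small.

Define
\[
N_p(u)=\sup\Big\{\int u\phi:\ \phi\text{ Lipschitz with compact support in }(-1,2)^d,\ \|\nabla\phi\|_{p^*}\le1\Big\}.
\]
Note that $N_p\gtrsim N_1$. Transplant test functions to $\Sp$ by $\Phi_+$, and apply Proposition \ref{prop:transport}(ii) to the $0$-regular measures $\mu_\theta$ and $\mu_{\theta'}$. This gives
\begin{equation}\label{eq:sep}
W_p(\mu_\theta,\mu_{\theta'})\gtrsim A\,N_p(u_\theta-u_{\theta'}).
\end{equation}
Below, $\eps=(\eps_Q)$ is a family of independent fair signs.

\begin{lemma}\label{lem:assouad}
If $nA^2h^d$ is smaller than a suitable constant, the minimax risk over $\QQ^s(\Sp)$ is at least a constant times $A\,\E N_p(u_\eps)$.
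\end{lemma}

\begin{proof}
Let $\theta$ consist of independent fair signs. Let $\theta'$ be drawn from the posterior law of $\theta$ given $X$, conditionally independently of $\theta$. The likelihood is a product over $Q$ of functions of $\theta_Q$. Hence, given $X$, the variables $\theta_Q-\theta'_Q$ are independent and symmetric. It follows that $\theta-\theta'$ has the law of $(2\eps_Q\iota_Q)_Q$, where $\iota_Q=\mathbf 1\{\theta_Q\ne\theta'_Q\}$ and $\eps$ is independent of $\iota$.

If two sign vectors differ in one coordinate, the Kullback--Leibler divergence between the laws of the samples is $O(nA^2h^d)$. By Pinsker's inequality, their total variation distance is at most $1/2$. Since $\theta'_Q$ is a randomized test of $\theta_Q$ based on $X$, we get $\E\iota_Q\ge1/4$. Jensen's inequality given $\eps$, followed by the contraction principle \cite[Chapter 4]{LT}, yields
\[
\E N_p\Big(\sum_Q\eps_Q\iota_Q\psi_Q\Big)\ge\E N_p\Big(\sum_Q\eps_Q(\E\iota_Q)\psi_Q\Big)\ge\tfrac14\E N_p(u_\eps).
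\]
Combine this with \eqref{eq:twocopies} and \eqref{eq:sep}.
\end{proof}

\subsection{Random signs in dimension two}
The next lemma is a grid version of the lower bounds of Ajtai--Koml\'os--Tusn\'ady \cite{AKT} and of Leighton and Shor \cite{LS,Shor}. For (i) we use Lipschitz truncation, following \cite{AST}. For (ii) we adapt Shor's recursive construction of a curve \cite{Shor}; see also \cite{Tal}.

\begin{lemma}\label{lem:signs}
Let $d=2$, let $h$ be small, and put $\ell=\log(1/h)$. Then
\[
\text{(i)}\quad\E N_1(u_\eps)\gtrsim h\,\ell^{1/2},\qquad\qquad\text{(ii)}\quad\E N_\infty(u_\eps)\gtrsim h\,\ell^{3/4}.
\]
\end{lemma}

\begin{proof}[Proof of (i)]
View $\xi=u_\eps/h$ as a function on the flat torus, and solve $-\Delta v=\xi-\int\xi$. By Parseval's identity and $\hat\psi(0)>0$,
\[
\E\|\nabla v\|_2^2=\sum_{m\in\mathbb Z^2\setminus\{0\}}\frac{|\hat\psi(hm)|^2}{4\pi^2|m|^2}\gtrsim\ell .
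\]
The gradient of the Green function is $O(1/|x|)$. Hence, for every $x$,
\[
\E|\nabla v(x)|^2\lesssim h^{-2}\sum_Q\frac{h^4}{(h+d(x,Q))^2}\lesssim\ell,
\]
and Khintchine's inequality gives $\E\|\nabla v\|_4^4\lesssim\ell^2$.

Let $v^*$ be the maximal function of $|\nabla v|$, and let $\lambda>0$. The restriction of $v$ to $\{v^*\le\lambda\}$ is $C\lambda$-Lipschitz. Extend it to a $C\lambda$-Lipschitz function on the torus and subtract the mean; call the result $v_\lambda$. Then
\[
\|\nabla(v-v_\lambda)\|_2^2\lesssim\int_{\{v^*>\lambda\}}(v^*)^2\lesssim\lambda^{-2}\|\nabla v\|_4^4 .
\]
The periodic function $v_\lambda$ is $O(\lambda)$, so its product with a fixed cutoff is an admissible test function up to a factor $C\lambda$. Therefore
\[
C\lambda N_1(\xi)\ge\int\xi v_\lambda=\int\nabla v\cdot\nabla v_\lambda\ge\tfrac12\|\nabla v\|_2^2-C\lambda^{-2}\|\nabla v\|_4^4 .
\]
Take expectations, with $\lambda$ a large multiple of $\ell^{1/2}$.
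\end{proof}

\begin{proof}[Proof of (ii)]
Let $m\asymp\ell$ be the largest integer with $4^{-m}\ge\sqrt h$. Put $\beta=m^{-1/2}$ and $t_i=4^{-i}$. We construct continuous functions $g_0\equiv1/2,g_1,\dots,g_m$ on $[0,1]$, with $g_i$ affine on each $4$-adic interval of length $t_i$. Around each graph we consider the corridor
\[
C_i=\{(x,y):x\in[0,1],\ |y-g_i(x)|<\beta t_i/2\}.
\]

Suppose that $g_i$ is built. For each $4$-adic interval $I$ of length $t_i$, let $I'$ be its open middle half. Let $\Lambda_I$ be the tent function on $I$ of height $1$. Define
\[
R_I=\{(x,y):x\in I',\ |y-g_i(x)|<\beta t_i/16\},\qquad S_I=\sum_{Q\subset R_I}\eps_Q .
\]
Let $e_I$ be the sign of $S_I$, with ties broken by an independent fair coin, and set
\[
g_{i+1}=g_i+\tfrac38\beta t_i\sum_Ie_I\Lambda_I .
\]
The half-width of $C_{i+1}$ is $\beta t_i/8$, so $C_{i+1}\subset C_i$. Since $\Lambda_I\ge1/2$ on $I'$, the region $R_I\subset C_i$ lies below $C_{i+1}$ if $e_I=1$, and above it if $e_I=-1$. In particular the regions $R_I$ of all generations are disjoint, and each step examines fresh signs. Thus, given the previous generations, the $e_I$ are independent fair signs.

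Each step changes the slope at a given point by $\pm\frac34\beta$, with a conditionally fair sign. Hence $|g_i'|\le\sqrt m$ and $\E g_m'(x)^2\le\beta^2m=1$. Let $O=\{(x,y)\in[0,1]^2:y<g_m(x)\}$. Its perimeter satisfies $\mathrm{Per}(O)\le4+\int|g_m'|$, so $\E\,\mathrm{Per}(O)^2\lesssim1$.

As $\beta t_i/h\ge(mh)^{-1/2}\gg\sqrt m$, the parallelogram $R_I$ contains at least $c\beta t_i^2/h^2$ cubes of the grid. Therefore $\E(S_I)_+\gtrsim\beta^{1/2}t_i/h$. Given the whole construction, the unexamined signs are still centred. A cube examined in $R_I$ is contained in $O$ if $e_I=1$, and is disjoint from $O$ otherwise. Consequently
\[
\E\int_Ou_\eps=h^2\Big(\int\psi\Big)\sum_{i<m}\ \sum_{|I|=t_i}\E(S_I)_+\gtrsim h\,m\,\beta^{1/2}=h\,m^{3/4}.
\]
Mollifying $\mathbf 1_O$ shows that $\int_Ou_\eps\le N_\infty(u_\eps)\,\mathrm{Per}(O)$. By the Cauchy--Schwarz inequality, $(\E N_\infty(u_\eps)^2)^{1/2}\gtrsim hm^{3/4}$. The first and second moments of the norm of a Rademacher sum are comparable, by the Kahane--Khintchine inequality \cite[Chapter 4]{LT}. This proves (ii).
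\end{proof}

\subsection{Proof of the lower bound in Theorem \ref{thm:known}}
Take $1/h=\lceil n^{1/(2s+d)}\rceil$. Then $A\asymp(nh^d)^{-1/2}$, and Lemma \ref{lem:assouad} applies if $c_0$ is small.
\begin{itemize}
\item If $d=1$, a test function that is constant on $[0,1]$ gives $\E N_1(u_\eps)\gtrsim h^{1/2}$. The risk is at least of order $n^{-1/2}$.
\item If $d=2$, then $Ah\asymp n^{-1/2}$ and $\log(1/h)\asymp\log n$. Lemma \ref{lem:signs} gives the order $a_n$, both for $p<\infty$ and for $p=\infty$.
\item If $d\ge3$, testing against $u_\eps$ itself gives $N_1(u_\eps)\gtrsim h$. The risk is at least of order $h^{s+1}$, which is $a_n$ when $p<\infty$.
\end{itemize}

For $d\ge3$ and $p=\infty$, take instead $1/h=\lceil(n/\log n)^{1/(2s+d)}\rceil$. Consider the $h^{-d}$ vectors $\theta$ with one coordinate equal to $1$ and the others equal to $0$. Testing against $\psi_Q$ gives $N_\infty(\psi_Q-\psi_{Q'})\gtrsim h^d/h^{d-1}=h$ for $Q\neq Q'$. By \eqref{eq:sep}, the corresponding measures are at mutual distance at least $ch^{s+1}\asymp a_n$. The divergences between the laws of the samples are $O(c_0^2\log n)$, while $\log h^{-d}\asymp\log n$. For small $c_0$, Fano's lemma \cite[Chapter 2]{Tsy} gives the claim.\qed

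\subsection{Proofs of the lower bounds in Theorems \ref{thm:volume} and \ref{thm:main}}
The term $a_n$ in Theorem \ref{thm:main} comes from Theorem \ref{thm:known}. For the terms $\gamma$ and $b_n$ we use only uniform measures, so the same argument serves both theorems.

\emph{The term $\gamma$.} Let $\Sp'$ be the sphere of radius $2\tau+\gamma'$ concentric with $\Sp$, where $\gamma'=(\gamma\wedge\tau)/2$. The law $U_{\Sp'}$ arises from $U_{\Sp'}$ without noise. It also arises from $U_\Sp$ with the normal noise $Z=\gamma'Y/|Y|$. Since $W_p(U_\Sp,U_{\Sp'})\ge\gamma'$, the risk is at least $\gamma'/2\gtrsim\gamma$.

\emph{The term $b_n$.} The construction follows the lower bounds for manifold estimation in \cite{KZ,AL,Div}. Choose $2N\asymp h^{-d}$ points $z_{j,\pm}\in\Sp$, $1\le j\le N$, at mutual distance at least $4h$. Let $b:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. For $\theta\in\{\pm\}^N$, set
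\[
M_\theta=\Big\{\Big(1+c_1h^k\sum_jb\big(|x-z_{j,\theta_j}|/h\big)\Big)x:\ x\in\Sp\Big\},\qquad\mu_\theta=U_{M_\theta}.
\]
This is a perturbation of $\Sp$ of size $O(c_1)$ in $\CC^k$. For small $c_1$, its reach is at least $\tau$ by \cite[Theorem 4.19]{Fed}, and the implicit function theorem bounds its charts. So $M_\theta\in\MM$ and $\mu_\theta\in\QQ^s(M_\theta)$.

Let $V_j$ be the union of the cones over the two caps $B_\Sp(z_{j,\pm},h)$. By rotation invariance, $|M_\theta|$ does not depend on $\theta$, and $\omega=\mu_\theta(V_j)\asymp h^d$ depends on neither $\theta$ nor $j$. Changing $\theta_j$ modifies $\mu_\theta$ only inside $V_j$.

Take $\theta$ uniform. Obtain $\theta'$ by flipping every $\theta_j$ for which $V_j$ contains no sample point, and let $N_0$ be the number of these indices. The sample has the same likelihood under $\theta$ and $\theta'$, so $(\theta',X)$ has the law of $(\theta,X)$. For each flipped index, the part of $M_\theta$ above $B_\Sp(z_{j,\theta_j},h/2)$ has mass at least $ch^d$ and lies at distance at least $ch^k$ from $M_{\theta'}$. Hence
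\[
W_1(\mu_\theta,\mu_{\theta'})\gtrsim N_0h^{d+k},\qquad W_\infty(\mu_\theta,\mu_{\theta'})\gtrsim h^k\,\mathbf 1\{N_0\ge1\}.
\]
We have $\E N_0=N(1-\omega)^n$. Also $\mathrm{Var}\,N_0\le\E N_0$, because $(1-2\omega)^n\le(1-\omega)^{2n}$.

For $p<\infty$, take $h=n^{-1/d}$, so that $\E N_0\gtrsim h^{-d}$. For $p=\infty$, take $h=(c\log n/n)^{1/d}$ with $c$ small. Then $\E N_0\to\infty$, and $\P(N_0\ge1)\to1$ by Chebyshev's inequality. In both cases \eqref{eq:twocopies} shows that the risk is at least of order $h^k\asymp b_n$.\qed

\end{document}
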